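\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exple}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\Ss}{\mathbb S}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Spectrum and Eigenvalues of Random Non-Unitary Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

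\begin{abstract}
We study the random band matrices of Hamza and Joye, which describe one-dimensional quantum walks with a non-unitary coin and iid phases. For every coin and every law of the phases, we compute the set of moduli of the almost sure spectrum, and we determine when the spectrum fills the corresponding rings. For laws with infinite support and coins without zero entries, we identify the set in which the eigenvalues lie and are dense. For uniform phases, this gives an explicit necessary and sufficient condition for eigenvalues to exist. For phases in an arc, we find the exact angular gap in the main example of Hamza and Joye, and we show that the spectrum itself has no semialgebraic description in terms of the parameters.

\medskip\noindent{\bf Keywords.} Non-normal band matrices, random quantum walks, Lyapunov exponents.
\end{abstract}

\section{Introduction}

For a non-normal random operator, even the location of the almost sure spectrum is a delicate matter. The theory of pseudo-ergodic operators \cite{D} expresses this set as a union over all configurations of the disorder, but the union can rarely be computed. It is known for bidiagonal matrices \cite{TCE}; for results on the tridiagonal models of Hatano--Nelson and Feinberg--Zee, see e.g.\ \cite{D,M,CD}. A second question is whether the spectrum contains eigenvalues. According to Hatano and Nelson \cite{HN}, this is decided by comparing a Lyapunov exponent with a drift. Rigorous results of this kind are found in \cite{TCE} for bidiagonal matrices and in \cite{GK,GS} for finite matrices with a real potential. The transition was observed numerically for a quantum walk in \cite{HO}.

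Hamza and Joye \cite{HJ} introduced a five-diagonal counterpart of these models. Their operators $T_\omega$ are compressions to a line of random quantum walks on $\Z^2$ or on a tree. They depend on a parameter $g\in[0,1]$, and $g=1$ gives the unitary walks of \cite{JM}. It is proven in \cite{HJ} that the spectrum avoids the disc $|z|<g$, certain regions attached to the gaps of the unitary part of $T_\omega$ and, under a smallness condition on $g$, a ring $r(V)<|z|\le1$. For $0<g<1$, the circles of radii $g$ and $1$ carry no eigenvalue. Apart from decoupled cases, the spectrum of the random non-unitary operator is computed only for $g=0$ and uniform phases. The density of states was studied afterwards in \cite{J2}. We know of no later improvement of these spectral bounds. The present paper replaces them by optimal ones and describes the eigenvalues.

\subsection{Main results}

Let $C_0=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in M_2(\C)$, $\Delta=\det C_0$ and $g=|\Delta|$. Write $\T=\R/2\pi\Z$ and $\Ss$ for the unit circle. For $\omega\in\T^\Z$, the operator $T_\omega$ acts on $l^2(\Z)$ by
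\begin{equation}\label{defT}
(T_\omega\psi)_{2j+2}=e^{i\omega_{2j+2}}(\alpha\psi_{2j}+\beta\psi_{2j+1}),\qquad
(T_\omega\psi)_{2j-1}=e^{i\omega_{2j-1}}(\gamma\psi_{2j}+\delta\psi_{2j+1}),
\end{equation}
and $T$ corresponds to $\omega=0$. The coins of \cite{HJ} are those with singular values $1$ and $g\le 1$; we do not need this restriction. The $\omega_j$ are iid with an arbitrary law $\nu$. We denote the almost sure spectrum by $\Sigma$, and set $\Phi=\supp\nu+\supp\nu$.

The location of the spectrum is governed by
\begin{equation}\label{defA}
\cA=\{z\in\C:\ |Q(|z|)|\le 2|\beta\gamma||z|^2\},\qquad Q(r)=r^4-(|\alpha|^2+|\delta|^2)r^2+g^2 .
\end{equation}
Put $S_\pm=|\alpha|^2+|\delta|^2\pm2|\beta\gamma|$ and $r_\pm(S)=\frac12(\sqrt{S+2g}\pm\sqrt{S-2g})$. Then $\cA$ is the ring $r_-(S_+)\le|z|\le r_+(S_+)$, from which $r_-(S_-)<|z|<r_+(S_-)$ is removed if $S_->2g$. We write $R=r_+(S_+)$ for its outer radius.

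Theorem \ref{loc} states that $\sigma(T_\omega)\subset\cA$ for all $\omega$, and that $\Sigma$ meets every centered circle in $\cA$, \emph{whatever $\nu$ is}. No radial bound can therefore be better. Moreover $\Sigma=\cA$ if $\Phi=\T$ and, apart from degenerate coins, only then. For the coins of \cite{HJ}, the almost sure spectral radius is less than one exactly when $|\beta|\ne|\gamma|$.

Theorem \ref{nature} concerns eigenvalues, for $\alpha\beta\gamma\delta\neq0$ and any $\nu$ with infinite support. This includes all the laws considered in \cite{HJ}. Almost surely, the non-zero eigenvalues form a dense subset of a deterministic set, on which the Lyapunov exponent strictly exceeds the drift $\frac12|\log|\alpha/\delta||$. There are none on the critical level set. For uniform phases, Corollary \ref{unif} shows that non-zero eigenvalues exist if and only if
\begin{equation}\label{thresh}
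\max(|\alpha|,|\delta|)<R_0,\qquad R_0^2=|\alpha\delta|+|\beta\gamma|+\sqrt{(|\alpha\delta|+|\beta\gamma|)^2-g^2}.
\end{equation}

It is natural to ask for a formula for $\Sigma$ when $\Phi\ne\T$ as well. For unitary coins and phases in an arc one has $\Sigma=e^{i\supp\nu}\sigma(T)$, see \cite{J1}. Theorem \ref{arc} shows that for $g<1$ neither this identity nor any other semialgebraic one holds, already in the main example of \cite{HJ}. It nevertheless gives the exact angular gap of $\Sigma$ in that example.

Section 2 collects preliminaries. Sections 3 and 4 deal with the location and the nature of the spectrum, and Section 5 with arcs. Two probabilistic lemmas are proven in the Appendix.

\section{One-Dimensional Non-Unitary Walks}

\subsection{Translation invariant case}

\begin{lem}\label{free}
If $\omega_{2j}=a$ and $\omega_{2j+1}=b$ for all $j$, then $\sigma(T_\omega)=\pm e^{i(a+b)/2}\sigma(T)$, for either sign. Moreover $\Ss\cdot\sigma(T)=\cA$.
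\end{lem}
\begin{proof}
The Fourier transform of $j\mapsto(\psi_{2j},\psi_{2j+1})$ turns $T_\omega$ into multiplication by $\diag(e^{i(a+k)},e^{i(b-k)})C_0$, $k\in\T$. This gives the first statement. It also shows that $r\ge0$ is the modulus of a point of $\sigma(T)$ iff $\det(C_0-r\diag(u,v))=0$ for some $u,v\in\Ss$. This equation reads $rv(ru-\alpha)=r\delta u-\Delta$, so it has a solution $v\in\Ss$ iff
\[
r^2|ru-\alpha|^2-|r\delta u-\Delta|^2=X+Y-2r\,\Re\big(u(r^2\bar\alpha-\delta\bar\Delta)\big)
\]
vanishes, where $X=r^4-r^2|\delta|^2$ and $Y=r^2|\alpha|^2-g^2$. A suitable $u$ exists iff $(X+Y)^2\le4r^2|r^2\bar\alpha-\delta\bar\Delta|^2$. As $|\alpha\delta-\Delta|=|\beta\gamma|$, the right hand side equals $4XY+4r^4|\beta\gamma|^2$. Finally $X-Y=Q(r)$.
\end{proof}

\subsection{Ergodicity}

Let $\Omega_\nu=(\supp\nu)^\Z$. The next lemma is an instance of results in \cite{D,CL}. We include a short proof.

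\begin{lem}\label{bdd}
Let $\Sigma$ be the set of $z$ such that $T_\omega\psi=z\psi$ has a bounded non-zero solution for some $\omega\in\Omega_\nu$. Then $\sigma(T_\omega)\subset\Sigma$ for all $\omega\in\Omega_\nu$, with equality almost surely.
\end{lem}
\begin{proof}
The normalized truncations of a bounded solution form a Weyl sequence. The even translates of almost every $\omega$ are dense in $\Omega_\nu$. Hence $\Sigma\subset\sigma(T_\omega)$ almost surely.

Let $z\notin\Sigma$. By translation invariance and compactness, there is $c>0$ with $\|(T_\omega-z)\psi\|_\infty\ge c\|\psi\|_\infty$ for all $\omega\in\Omega_\nu$ and $\psi\in l^\infty$. If $\omega$ has period $2N$, then $T_\omega-z$ is injective, hence bijective, on $2N$-periodic sequences. Periodizing and taking pointwise limits, we obtain for all $\omega\in\Omega_\nu$ and $k\in\Z$ a bounded solution of $(T_\omega-z)\psi=e_k$, where $e_k$ is a canonical basis vector. Conjugation by the weights $e^{\kappa\min(|j-k|,N)}$ changes $T_\omega$ by $O(\kappa)$ in norm, uniformly in $N$ and $k$. So $|\psi_j|\le(2/c)e^{-\kappa|j-k|}$ for a small $\kappa>0$. The injective operator $T_\omega-z$ thus has a bounded right inverse on $l^2$.
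\end{proof}

\subsection{Transfer matrices}

Assume $\alpha\beta\gamma\delta\ne0$ and $z\ne0$. Solving (\ref{defT}), one finds that $T_\omega\psi=z\psi$ iff the vectors $\Psi_j=(\psi_{2j},e^{-i\omega_{2j-1}}\psi_{2j-1})$ satisfy
\[
\Psi_{j}=\frac1\delta\begin{pmatrix}e^{i\omega_{2j}}&0\\0&e^{-i\omega_{2j-1}}\end{pmatrix}
\begin{pmatrix}\Delta/z&\beta\\-\gamma&z\end{pmatrix}\Psi_{j-1}.
\]
The variables $\phi_j=\omega_{2j-1}+\omega_{2j}$ are iid, and their law has support $\Phi$. Set $h=\frac12\log|\alpha/\delta|$ and
\[
D(\phi)=\diag(e^{i\phi/2},e^{-i\phi/2}),\quad
B(z)=\frac1{\sqrt{\alpha\delta}}\begin{pmatrix}\Delta/z&\beta\\-\gamma&z\end{pmatrix},\quad A(\phi,z)=D(\phi)B(z).
\]
These matrices lie in $SL(2,\C)$ and are defined up to a sign, which plays no role. After removing scalar factors, solutions $\psi$ correspond to sequences $u_j\in\C^2$ with
\begin{equation}\label{cocycle}
u_j=A_ju_{j-1},\qquad A_j=A(\phi_j,z),\qquad |\Psi_j|=e^{hj}|u_j| .
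\end{equation}
We write $u_n=G_n(z)u_0$ for $n\in\Z$, and $L(z)=\lim_{n\to\infty}\frac1n\E\log\|G_n(z)\|$. A \emph{word} is a product $A(\theta_n,z)\cdots A(\theta_1,z)$ with $n\ge1$ and $\theta_i\in\Phi$. Its trace is a Laurent polynomial in $z$ with exponents in $[-n,n]$ and a non-zero coefficient of $z^n$.

\section{Location of the Spectrum}

\begin{thm}\label{loc}
Let $C_0\in M_2(\C)$ and let $\nu$ be any probability measure on $\T$.
\begin{itemize}
\item[i)] $\sigma(T_\omega)\subset\cA$ for all $\omega\in\T^\Z$.
\item[ii)] $\Ss\cdot\Sigma=\cA$. In particular, $\spr(T_\omega)=R$ almost surely.
\item[iii)] If $\Phi=\T$, then $\Sigma=\cA$.
\item[iv)] Assume $\beta\gamma\ne0$ and $R^2>g$, and let $z_R\in\sigma(T)$ have modulus $R$. Then $\Sigma\cap R\Ss=\{z:\ z^2\in z_R^2e^{i\Phi}\}$. Hence $\Sigma=\cA$ if and only if $\Phi=\T$.
\end{itemize}
\end{thm}

For the coins of \cite{HJ} one has $S_+=1+g^2-(|\beta|-|\gamma|)^2$, which gives the following.

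\begin{cor}\label{HJcoins}
If $C_0$ has singular values $1$ and $g\le1$, the almost sure spectral radius is
\[
R=\tfrac12\Big(\sqrt{(1+g)^2-(|\beta|-|\gamma|)^2}+\sqrt{(1-g)^2-(|\beta|-|\gamma|)^2}\Big).
\]
Thus $R<1$ if and only if $|\beta|\ne|\gamma|$. For $g>0$, $\dist(0,\Sigma)=g/R$.
\end{cor}

\begin{rems}
i) For $g=0$, $\cA=\{0\}\cup\{||\alpha|-|\delta||\le|z|\le|\alpha|+|\delta|\}$, as found in \cite[\S6]{HJ} for uniform phases.\\
ii) The coins excluded in iv) are degenerate. If $\beta\gamma=0$, then $\sigma(T)=\Sigma=|\alpha|\Ss\cup|\delta|\Ss$. If $R^2=g$, then $\cA$ is a single circle.\\
iii) For $\beta\gamma\neq0$ and $J=\diag(|\gamma|,|\beta|)$, the matrix $\hat C=J^{1/2}C_0J^{-1/2}$ has singular values $R$ and $g/R$. Hence $\|T_\omega^n\|\le\max(|\beta/\gamma|,|\gamma/\beta|)^{1/2}R^n$ for all $\omega$. The identity $\spr(T)=\|\hat C\|$ is the two-block case of Doyle's theorem on structured singular values \cite{Do}. The proof below uses indefinite weights $J$ as well.\\
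iv) The spectrum of the operator $\widetilde T_\omega$ of \cite{HJ} is $\sigma(T_\omega)^2$, so it is covered too.
\end{rems}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $r=|z|$. For real $p,q$, put $J=\diag(p,q)$ and $H=C_0^*JC_0-r^2J$. Then
\begin{equation}\label{detH}
\det H=pq\,Q(r)-r^2(p^2|\beta|^2+q^2|\gamma|^2).
\end{equation}
Let $\psi$ be a bounded solution of $T_\omega\psi=z\psi$ and $x_j=(\psi_{2j},\psi_{2j+1})$. Taking moduli in (\ref{defT}) removes the phases and gives
\begin{equation}\label{flux}
\langle x_j,Hx_j\rangle=r^2(I_{j+1}-I_j),\qquad I_j=p|\psi_{2j}|^2-q|\psi_{2j-1}|^2 .
\end{equation}
If $z\notin\cA$, the quadratic form (\ref{detH}) in $(p,q)$ has positive discriminant. So we can choose $p,q$ with $\det H>0$, and then $H$ is definite. Since $I_j$ is bounded, (\ref{flux}) gives $\psi\in l^2$. Then $I_j\to0$ at both ends, and summing (\ref{flux}) gives $\psi=0$. Lemma \ref{bdd}, applied to a law with full support, yields i).

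By Lemmas \ref{free} and \ref{bdd}, $\Sigma$ contains every $z$ with $z^2\in e^{i\Phi}\sigma(T)^2$. Together with i), this proves ii), iii) and one inclusion in iv).

For the other inclusion, let $r=R$, $p=|\gamma|$, $q=|\beta|$, and let $\psi\ne0$ be a bounded solution with $\omega\in\Omega_\nu$. Now $H=J^{1/2}(\hat C^*\hat C-R^2)J^{1/2}\le0$ has a one-dimensional kernel $\C\xi$. The sequence $I_j$ is bounded and monotone, so $\dist(x_j,\C\xi)\to0$ as $|j|\to\infty$. If $x_j\to0$ at both ends, then $I_j\equiv0$ and all $x_j$ lie in $\C\xi$. Otherwise, a limit of translates of $(\omega,\psi)$ is a non-zero solution with that property. So we may assume $x_j=c_j\xi$, and (\ref{defT}) becomes
\[
zc_{j+1}\xi_1=e^{i\omega_{2j+2}}c_j(C_0\xi)_1,\qquad zc_j\xi_2=e^{i\omega_{2j+1}}c_{j+1}(C_0\xi)_2 .
\]
As $\beta\gamma\ne0$, $\xi_1\xi_2=0$ would force $c_j\equiv0$. Choose $j$ with $c_j\ne0$. Then $c_{j+1}\ne0$, and multiplying the two equations gives $z^2\in\lambda e^{i\Phi}$, where $\lambda=(C_0\xi)_1(C_0\xi)_2/(\xi_1\xi_2)$. The case $\omega=0$, $z=z_R$ shows that $\lambda=z_R^2$.
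\end{proof}

\begin{exple}
The main example of \cite{HJ} is
\begin{equation}\label{ex}
C_0=\begin{pmatrix}\cos\eta&-g\sin\eta\\ \sin\eta&g\cos\eta\end{pmatrix},\qquad 0<g<1,\quad 0<\eta<\pi/2 .
\end{equation}
There, $\spr(T_\omega)<1$ is obtained for $g<1/(1+2\cos\eta)$. In fact it holds for all $g$ and $\eta$, since the extreme radii of $\Sigma$ are $\frac12\big(\sqrt{(1-g)^2\cos^2\eta+4g}\pm(1-g)\cos\eta\big)$. For $g=1/2$ and $\eta=\pi/3$, the ring of \cite{HJ} is $1/2\le|z|\le1$, while the exact radii are $(\sqrt{33}\pm1)/8$. Note that the inner radius exceeds $g$. The eigenvalue used at the end of \cite[\S5]{HJ} to argue that $g$ is attained has modulus $\sqrt g$, not $g$.
\end{exple}

\section{Nature of the Spectrum}

In this section, $\alpha\beta\gamma\delta\ne0$ and $\supp\nu$ is infinite. Let $\cE$ be the closure in $\C\setminus\{0\}$ of the set of $z$ at which some word has trace in $[-2,2]$.

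Replacing $(\alpha,\delta)$ by $(e^{-h}\alpha,e^h\delta)$ gives the \emph{balanced} coin. It has the same $B(z)$ and no drift, and its set (\ref{defA}) is
\[
\cA_0=\{g/R_0\le|z|\le R_0\},
\]
with $R_0$ as in (\ref{thresh}). Thus $\cE$ is the closure of the non-zero periodic spectra of the balanced walk. By Theorem \ref{loc} and Lemma \ref{free}, $\cE\subset\cA_0\setminus\{0\}$, with equality if $\Phi=\T$.

\begin{thm}\label{nature}
Almost surely, the non-zero eigenvalues of $T_\omega$ form a dense subset of
\[
\cP=\{z\in\cE:\ L(z)>|h|\},
\]
and every corresponding eigenvector satisfies $|j|^{-1}\log|\Psi_j|\to-L(z)\pm h$ as $j\to\pm\infty$.
\end{thm}

\begin{cor}\label{unif}
Let $\nu$ be uniform. Then $\cP$ is obtained from $\cA_0\setminus\{0\}$ by removing a ring $g/r_c\le|z|\le r_c$, possibly empty. Almost surely, $T_\omega$ has non-zero eigenvalues if and only if $\max(|\alpha|,|\delta|)<R_0$.
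\end{cor}

\begin{rems}
i) For $g=0$ the condition reads $1/4<|\alpha/\delta|<4$. For the coins (\ref{ex}) it reads $\cos^2\eta<g$.\\
ii) We make no claim about completeness of the eigenvectors.
\end{rems}

\subsection{Products of transfer matrices}

We use Furstenberg's theorem in the following form, see \cite{F}, \cite[Ch.~4]{BQ}. Consider a compactly supported law on $SL(2,\C)$ whose support preserves no finite non-empty set of lines. Then $\frac1n\E\log|G_nv|\to L$ uniformly in unit vectors $v$, and $L>0$ unless the support generates a bounded group.

The hypothesis holds for every $z\ne0$. Indeed, as $\Phi$ is infinite, the closed group generated by the $\pm A(\phi,z)$, $\phi\in\Phi$, contains every $D(\theta)$, and hence $B(z)$. A finite invariant set can thus only contain coordinate axes. But $B(z)$ maps the second axis to neither axis, and does not fix the first.

By Burnside's theorem, the words span $M_2(\C)$ at any $z_*\ne0$. So there are four words $W_i$ such that, for $z$ near $z_*$,
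\begin{equation}\label{traces}
C^{-1}\|M\|\le\max_i|\tr(W_i(z)M)|\le C\|M\|,\qquad M\in M_2(\C).
\end{equation}
Below, discs are closed and avoid $0$, and $tU$ is the disc concentric with $U$ with $t$ times its radius. The projective line $P^1$ carries the metric $d(x,y)=|\det(x,y)|/(|x||y|)$. The next lemma gathers standard estimates, which go back to Le Page \cite{LP} and to Craig and Simon \cite{CS}.

\begin{lem}\label{local}
Let $L_*=L(z_*)>0$. There are a disc $U$ centered at $z_*$, an integer $m$ and $s,\vartheta\in(0,1)$ such that, uniformly in $z\in U$:
\begin{itemize}
\item[a)] $\E\,d(G_m(z)x,G_m(z)y)^s\le\vartheta\,d(x,y)^s$.
\item[b)] $L$ is $s$-H\"older on $U$. There is an $s$-H\"older function $\chi$ on $U\times P^1$ such that, with $\Lambda(z,v)=\log|v|+\chi(z,v)$, the process $M_n(z,v)=\Lambda(z,G_n(z)v)-\Lambda(z,v)-nL(z)$ is a martingale with bounded increments, for all $v\neq0$.
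\item[c)] For $\ve>0$, $\P(\|G_n(z)\|\le e^{(L(z)-\ve)n})\le C_\ve e^{-c_\ve n}$.
\item[d)] For $\ve>0$, there are $\theta>0$ and a disc $V$ centered at $z_*$ such that
\[
\E\Big(\sup_{n\ge0}\,\sup_{V}\,e^{-(L_*+\ve)n}\big(\|G_n\|+\|\partial_zG_n\|\big)\Big)^\theta<\infty .
\]
\end{itemize}
The same holds for $G_{-n}$, with another function $\chi$.
\end{lem}

The critical set $L=|h|$ requires a finer bound, with no loss in the exponent.

\begin{lem}\label{crit}
Let $L(z_*)>0$. There are $c>0$ and a disc $V$ centered at $z_*$ such that, for all large $n$,
\[
\P\big(\|G_n(z)\|\le e^{nL(z)}\ \text{for all } z\in V\big)\ge c .
\]
The same holds for $G_{-n}$.
\end{lem}

Both lemmas are proven in the Appendix. We also need a zero-one law. For compact $F\subset\C$, the set of $\omega$ such that $T_\omega$ has an eigenvalue in $F$ is a countable union of compact sets, obtained by imposing $\|\psi\|\le k$ and $\psi_j=1$. It is shift invariant, so its probability is $0$ or $1$.

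The next three subsections prove Theorem \ref{nature}.

\subsection{Absence of eigenvalues for $L\le|h|$}

Let $h\ge0$; for $h<0$ use $G_{-n}$. A non-zero solution satisfies $|\Psi_n|\ge e^{hn}|u_0|/\|G_n(z)\|$. If $L(z)=0$, the $G_n(z)$ are bounded for every $\omega\in\Omega_\nu$, so $z$ is not an eigenvalue.

Let $L(z_*)>0$ and take $V\subset U$ as in Lemmas \ref{local} and \ref{crit}. With probability at least $c$, the event in Lemma \ref{crit} occurs for infinitely many $n$. Then $\Psi_n\not\to0$ for every $z$ in the compact set $V\cap\{L\le h\}$. By the zero-one law, this set almost surely contains no eigenvalue. Countably many such discs cover $\{L>0\}$.

\subsection{Eigenvalues with $L>|h|$}

We show that these eigenvalues lie in $\cE$, and we find the decay rates. The use of independence at the zeros of a finite volume polynomial follows Jitomirskaya and Zhu \cite{JZ}.

Let $L_*=L(z_*)>|h|$ and $\tau=(L_*-|h|)/10$. Choose a disc $U$ centered at $z_*$ on which $|L-L_*|\le\tau$, and on which (\ref{traces}) and Lemma \ref{local} hold, with $\ve=\tau$. It suffices to treat eigenvalues in $\frac12U$. Let $\Pi_n=G_nG_{-n}^{-1}=A_n\cdots A_{-n+1}$, and let $Z_n$ be the set of non-zero roots of the four Laurent polynomials $p_{n,i}=\tr(W_i\Pi_n)$. Then $Z_n\subset\cE$ and $\#Z_n\le Cn$. By c), Fubini and Borel--Cantelli, there is $c_1>0$ such that almost surely, for large $n$,
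\begin{equation}\label{area}
\text{area}\,\{z\in U:\ \|\Pi_n(z)\|\le e^{(2L_*-4\tau)n}\}\le e^{-3c_1n}.
\end{equation}

Let $z\in\frac12U$ be an eigenvalue, so that $|u_{\pm n}|\le Ce^{|h|n}$. Choose a second solution $w_j$ of (\ref{cocycle}) with $\det(u_j,w_j)=1$. By d), $|w_{\pm n}|\le Ce^{(L_*+\tau)n}$. Every term in the entries of $\Pi_n=(u_n,w_n)(u_{-n},w_{-n})^{-1}$ is a product of a component of $u$ and one of $w$. Hence $\|\Pi_n(z)\|\le Ce^{(2L_*-9\tau)n}$.

Put $d_n=\dist(z,Z_n\cup\partial U)$. Factorizing $p_{n,i}$ gives $|p_{n,i}(z')|\le e^{Ctn}|p_{n,i}(z)|$ for $|z'-z|\le td_n$ and $t\le1/2$. Fix $t$ with $Ct\le\tau$. By (\ref{traces}), for large $n$ this whole disc lies in the set in (\ref{area}). Therefore
\begin{equation}\label{close}
\dist(z,Z_n)\le e^{-c_1n}\quad\text{for large }n .
\end{equation}
In particular $z\in\cE$.

Next fix an integer $k$ and a rational $0<\ve<c_1/(4k)$. Cover $\frac12U$ by finitely many discs $\frac12V$, where $V\subset U$ satisfies d) and $L$ is within $\ve$ of its value $L_V$ at the center of $V$. The product $\Xi_n=A_{(k+1)n}\cdots A_{n+1}$ is independent of $Z_n$. By c), d) and Borel--Cantelli, almost surely for large $n$,
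\[
\|\Xi_n(z')\|\ge e^{(L_V-2\ve)kn}\ \text{ for all }z'\in Z_n\cap V,\qquad
\sup_V\|\partial_z\Xi_n\|\le e^{(L_V+2\ve)kn}.
\]
With (\ref{close}), this gives $\|\Xi_n(z)\|\ge\frac12e^{(L(z)-3\ve)kn}$ for every eigenvalue $z\in\frac12V$. Since the $A_j$ are bounded,
\[
\liminf_{n\to\infty}\frac1n\log\|G_n(z)\|\ge\frac{k(L(z)-3\ve)-C}{k+1}.
\]
Let $\ve\to0$ and then $k\to\infty$. Together with d), we get $\frac1n\log\|G_n(z)\|\to L(z)$, and likewise for $G_{-n}$. For a bounded sequence in $SL(2,\C)$ with such a limit, Ruelle's deterministic theorem \cite{Ru} says that $|n|^{-1}\log|u_n|$ tends to $L(z)$ or to $-L(z)$ at each end. The first value is excluded by $|u_{\pm n}|\le Ce^{|h|n}$. The decay rates now follow from (\ref{cocycle}).

\subsection{Existence of eigenvalues}

By the zero-one law, it remains to show that any neighborhood of a point of $\cP$ contains an eigenvalue with positive probability. The set $\{L>|h|\}$ is open by Lemma \ref{local}, and traces of words are open maps. So it suffices to consider $z_*$ with $L_*=L(z_*)>|h|$, and a word $E$ with $\tr E(z_*)\in(-2,2)$ and $\partial_z\tr E(z_*)\neq0$.

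The words are unbounded at $z_*$, and by (\ref{traces}) so are their traces. Hence there is a word $Y$ with $Yv_\pm=\mu^{\pm1}v_\pm$, $|\mu|>1$ and $\det(v_+,v_-)=1$, where $\mu$ and $v_\pm$ are holomorphic near $z_*$. For a word $W$, put
\[
F_W(z,a,b)=\det\big(v_-+av_+,\ W(v_++bv_-)\big).
\]
We first build a finite configuration with an eigenvalue that hardly depends on the boundary conditions $a,b$.

\begin{lem}\label{trap}
Let $U$ be a small disc centered at $z_*$ and $\varrho>0$. There are $k$ and a non-empty relatively open subset of $\Phi^k$ such that each corresponding word $W$ has the following property. There is a $\varrho^2$-Lipschitz map $\zeta:\C^2\to U$ with $F_W(\zeta(a,b),a,b)=0$ whenever $|a|,|b|\le1/\varrho$.
\end{lem}
\begin{proof}
Orbits of lines are infinite. So there are words $W',W''$ such that neither $W'v_+$ nor $(W'')^{-1}v_-$ is an eigenvector of $E$ at $z_*$. Write $\tr E=2\cos\theta(z)$, with $\theta(z_*)$ real and $\theta'(z_*)\ne0$. For $W_0=W''E^lW'$, diagonalizing $E$ gives
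\[
F_{W_0}(z,0,0)=a_+(z)e^{il\theta(z)}+a_-(z)e^{-il\theta(z)},
\]
where $a_\pm$ do not depend on $l$ and $a_\pm(z_*)\ne0$. This vanishes when $\theta-\frac1{2il}\log(-a_-/a_+)=\pi j/l$ with $j\in\Z$. Let $l\to\infty$ and $\pi j/l\to\theta(z_*)$. By Hurwitz's theorem, for some $l$ there is a simple zero $z'$ in the interior of $U$.

For $W=Y^NW_0Y^N$ we have $\mu^{-2N}F_W(z,a,b)=F_{W_0}(z,\mu^{-2N}a,\mu^{-2N}b)$. Fix a small $r\le\varrho^2/2$. For large $N$ and all $|a|,|b|\le1/\varrho+1$, Rouch\'e's theorem shows that $F_W(\cdot,a,b)$ has exactly one zero $\zeta(a,b)$ within distance $r$ of $z'$. This persists under small changes of the phases of $W$. The zero is holomorphic in $(a,b)$. By Cauchy's estimate, it is $2r$-Lipschitz on the bidisc of radius $1/\varrho$. Extend it to $\C^2$ by projecting onto that bidisc.
\end{proof}

Fix $0<\ve<(L_*-|h|)/7$. Let $\Lambda^\pm$ be the functions $\Lambda(z_*,\cdot)$ of Lemma \ref{local} for $G_{\pm n}$. Take $U$ so small that d) holds on it and
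\begin{equation}\label{drift}
\E\,\Lambda^\pm\big(A(\phi_1,z)^{\pm1}y\big)-\Lambda^\pm(y)\ge L_*-\ve\qquad(z\in U,\ y\ne0).
\end{equation}
The number $\varrho$ will be chosen last. With positive probability, $W=A_k\cdots A_1$ is one of the words of Lemma \ref{trap}. We condition on its phases and construct an eigenvalue in $U$ with conditional probability at least $1/2$.

Put $G_n^+=A_{k+n}\cdots A_{k+1}$, $G_n^-=G_{-n}$ and $y_n^\pm(z)=G_n^\pm(z)v_\pm(z)$. Let $m_n^\pm(z)$ be the number for which $G_n^\pm(v_\mp+m_n^\pm v_\pm)$ is orthogonal to $y=y_n^\pm$. This vector then equals $\pm y^\perp/|y|^2$, where $y^\perp=(-\bar y_2,\bar y_1)$. If $G^\pm_{n+1}=AG^\pm_n$, it follows that
\begin{equation}\label{incr}
m_{n+1}^\pm-m_n^\pm=\mp\frac{\langle Ay,Ay^\perp\rangle}{|Ay|^2|y|^2},
\end{equation}
a smooth function of $(A,y)$, homogeneous of degree $-2$ in $y$. With $m_n=(m_n^+,m_n^-)$, define
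\[
z_0=\zeta(0,0),\qquad z_{n+1}=\zeta(m_{n+1}(z_n)),\qquad
X^\pm_{n+1}=\Lambda^\pm(y^\pm_{n+1}(z_n))-\Lambda^\pm(y^\pm_n(z_n)).
\]
The point $z_n\in U$ depends only on the first $n$ factors on either side. By (\ref{drift}), the bounded variables $X_n^\pm$ thus have conditional means at least $L_*-\ve$. By d) and Azuma's inequality, there is $K$, independent of $\varrho$ and $W$, such that with probability at least $1/2$, for all $n$ and both signs,
\begin{equation}\label{good}
\sup_U\big(|y_n^\pm|+|\partial_zy_n^\pm|\big)\le Ke^{(L_*+\ve)n},\qquad
\sum_{i=1}^nX_i^\pm\ge(L_*-2\ve)n-K .
\end{equation}
We work on this event and drop the signs. The constants $c,C$ below do not depend on $\varrho$, $W$ or $n$. We claim that, if $\varrho$ is small enough,
\begin{equation}\label{cauchy}
|z_{n+1}-z_n|\le\varrho e^{-L_*n}\quad\text{for all }n\ge0 .
\end{equation}
Assume this for all indices less than $n$. We first check that, for $j\le n$,
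\begin{equation}\label{low}
\Lambda(y_j(z_j))\ge\Lambda(y_0(z_0))+\sum_{i=1}^jX_i-\ve j,\quad\text{and hence}\quad |y_j(z_j)|\ge ce^{(L_*-3\ve)j}.
\end{equation}
This is trivial for $j=0$. If it holds for some $j<n$, then (\ref{good}) and (\ref{cauchy}) give
\[
|y_{j+1}(z_{j+1})-y_{j+1}(z_j)|\le C\varrho e^{\ve j}\le C'\varrho\,|y_{j+1}(z_j)| .
\]
For small $\varrho$, the values of $\Lambda$ at these two vectors differ by at most $\ve$. This proves (\ref{low}) for $j+1$.

The convex set $D_j=\{z\in U:|z-z_j|\le\varrho e^{-L_*j}/(1-e^{-L_*})\}$ contains $z_j,\dots,z_n$. By (\ref{good}) and (\ref{low}), $|y_j|\ge\frac c2e^{(L_*-3\ve)j}$ on $D_j$ for small $\varrho$. So (\ref{incr}) gives, on $D_j$,
\begin{equation}\label{mest}
|m_{j+1}-m_j|\le Ce^{-(2L_*-6\ve)j},\qquad|\nabla(m_{j+1}-m_j)|\le Ce^{-(2L_*-10\ve)j}.
\end{equation}
Summing the second bound over $j<n$ yields $|m_n(z_n)-m_n(z_{n-1})|\le C|z_n-z_{n-1}|$. Therefore, for $n\ge1$,
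\[
|z_{n+1}-z_n|\le\varrho^2\big(|m_{n+1}(z_n)-m_n(z_n)|+|m_n(z_n)-m_n(z_{n-1})|\big)\le C\varrho^2e^{-L_*n}.
\]
Also $|z_1-z_0|\le\varrho^2|m_1(z_0)|\le C\varrho^2$. This proves (\ref{cauchy}) once $C\varrho\le1$.

The limit $z=\lim z_n$ lies in every $D_j$. By (\ref{mest}), $m_n(z)$ and $m_{n+1}(z_n)$ converge to the same limit $m$, and $|m|\le C\le1/\varrho$. Hence $z=\zeta(m)$ and $F_W(z,m^+,m^-)=0$. The solution with $u_0=v_++m^-v_-$ thus has $u_k$ proportional to $v_-+m^+v_+$. Finally,
\[
|G_n^\pm(v_\mp+m^\pm v_\pm)|\le|y_n^\pm|^{-1}+|m^\pm-m_n^\pm|\,|y_n^\pm|\le Ce^{-(L_*-7\ve)n}.
\]
As $L_*-7\ve>|h|$, (\ref{cocycle}) shows that $z$ is an eigenvalue. Theorem \ref{nature} is proven. \qed

\subsection{Uniform phases}

\begin{proof}[Proof of Corollary \ref{unif}]
Here $\cE=\cA_0\setminus\{0\}$. Since $B(e^{i\theta}z)=D(-\theta)B(z)D(-\theta)$, the subharmonic function $L$ is radial, hence convex in $\log|z|$. If $g>0$, conjugation by $\left(\begin{smallmatrix}0&\beta\\-\gamma&0\end{smallmatrix}\right)$ turns $A(\phi,z)$ into $A(-\phi,\Delta/z)$, so $L(r)=L(g/r)$. If $g=0$, $L$ is bounded near $0$. In both cases $L(r)$ is non-decreasing for $r>\sqrt g$. This gives the shape of $\cP$, and shows that $\cP\ne\emptyset$ iff $L(R_0)>|h|$.

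Let $|z|>R_0$ and $u_0=(0,1)$. Apply (\ref{flux}) to the balanced coin with $p=|\gamma|$ and $q=|\beta|$. Then $H<0$, so $I_j<0$ for all $j\ge0$. Hence $w_j=u_{j,1}/u_{j,2}$ satisfies $|\gamma w_j|\le\sqrt{|\beta\gamma|}<|z|$. The law of $w_j$ is rotation invariant, so $\E\log|z-\gamma w_j|=\log|z|$. As $|u_{j+1,2}/u_{j,2}|=|z-\gamma w_j|/\sqrt{|\alpha\delta|}$, we get $L(z)=\log(|z|/\sqrt{|\alpha\delta|})$. By continuity this holds at $R_0$, and $L(R_0)>|h|$ becomes (\ref{thresh}).
\end{proof}

\section{Special Case of Phases in an Arc}

We return to the coins (\ref{ex}) and take $\supp\nu=[-\epsilon,\epsilon]$ with $0<\epsilon<\pi/2$. For $\epsilon\ge\pi/2$, Theorem \ref{loc} gives $\Sigma=\cA$.

\begin{thm}\label{arc}
i) Let $\theta_0=\arccos\min\big(1,\frac{1+g}{2\sqrt g}\cos\eta\big)$ and $|\theta|\le\pi/2$. The line $e^{i\theta}\R$ avoids $\Sigma$ if and only if $|\theta|<\theta_0-\epsilon$.\\
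ii) For each fixed $\eta$, the set $\{(g,\sin\epsilon,z):\ z\in\Sigma\}\subset\R^4$ is not semialgebraic.
\end{thm}

\begin{rems}
i) The real axis splits the spectrum iff $\frac{1+g}{2\sqrt g}\cos\eta<\cos\epsilon$. The sufficient condition of \cite{HJ}, for $\epsilon<\eta$, has $\cos(\eta-\epsilon)$ in place of the strictly smaller number $\cos\eta/\cos\epsilon$.\\
ii) The union of the spectra of the configurations of period at most $N$ is semialgebraic in these variables. So no bounded set of periods yields $\Sigma$ for all $g$ and $\epsilon$. Statement ii) is in the spirit of Kozyakin's theorem \cite{Ko} that stability of matrix products is not a semialgebraic property.
\end{rems}

\begin{proof}
Here $h=\frac12\log(1/g)>0$ and $\cosh h=(1+g)/(2\sqrt g)$. Put $z=\sqrt g\,\zeta$, $c=1/\cos\eta$ and $s=\tan\eta$. After a constant diagonal conjugation,
\[
B=\begin{pmatrix}c/\zeta&s\\s&c\zeta\end{pmatrix}=ZKZ,\qquad K=\begin{pmatrix}c&s\\s&c\end{pmatrix},\quad Z=\diag(\zeta^{-1/2},\zeta^{1/2}).
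\]

i) We have $z\in\sigma(T)$ iff $c(\zeta+1/\zeta)$ lies on the ellipse $\{2\cosh(h+ik):k\in\R\}$. If $\theta_0\le|\theta|\le\pi/2$, this number is on or inside the ellipse at $\zeta=e^{i\theta}$, and outside it for large $\zeta$. So $e^{i\theta}\R$ meets $\sigma(T)$. As $\Sigma\supset e^{i[-\epsilon,\epsilon]}\sigma(T)$, the condition is necessary.

Now let $t=|\theta|+\epsilon<\theta_0$ and $0\ne\zeta\in e^{i\theta}\R$. The vectors $x_j=Zu_j$ satisfy $x_j=Z^2D(\phi_j)Kx_{j-1}$. For $x=(x',x'')\in\C^2$ put $P=x'\overline{x''}$, and define $p,q\ge0$ by $2p^2=|P|+\Re P$ and $2q^2=|P|-\Re P$. Thus $p$ and $q$ are the absolute values of the real and imaginary parts of $\sqrt P$. One computes
\begin{equation}\label{PK}
P(Kx)=\big(c\sqrt P+s\overline{\sqrt P}\big)^2+cs(|x'|-|x''|)^2 .
\end{equation}
Adding a non-negative number to $P$ does not decrease $p$ and does not increase $q$. With $\lambda=c+s=1/(c-s)$, we get $p(Kx)\ge\lambda p(x)$ and $q(Kx)\le q(x)/\lambda$. The factor $Z^2D(\phi_j)$ preserves $|P|$ and turns the vector $(p,q)$ by an angle at most $t$.

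Put $a_1=\cos t-e^{-h}/\lambda$ and $a_2=\lambda e^{-h}-\cos t$. Then $a_1+a_2>0$ and
\[
a_1a_2-\sin^2t=2e^{-h}(c\cos t-\cosh h)>0 .
\]
So $a_1,a_2>0$, and we can choose $\kappa$ with $\sin t/a_2<\kappa<a_1/\sin t$. Then $t+\arctan\kappa<\pi/2$. Hence, for $(p,q)$ in the first quadrant, the turn by $+t$ gives the smallest value of $I=p-\kappa q$. It follows that
\begin{align*}
I(x_j)&\ge\lambda(\cos t-\kappa\sin t)\,p(x_{j-1})-\lambda^{-1}(\sin t+\kappa\cos t)\,q(x_{j-1})\\
&\ge e^{-h}I(x_{j-1})+c'(p+q)(x_{j-1}),
\end{align*}
with $c'>0$. Suppose that $e^{hj}|x_j|$ is bounded. Summing shows that $\sum_je^{hj}(p+q)(x_j)<\infty$. Then the non-decreasing sequence $e^{hj}I(x_j)$ tends to $0$ at both ends, so $P(x_j)=0$ for all $j$. By (\ref{PK}), $x_j=0$. Lemma \ref{bdd} gives $z\notin\Sigma$, and $0\notin\Sigma$ since $g>0$.

ii) Let $\zeta=e^{i\theta}$ with $\eta<\theta<\pi/2$, and define $k\in(0,\pi/2)$ by $\cos k=c\cos\theta$. The matrices $B$ and $D(\phi)$ preserve the real plane $\{(w,\bar w):w\in\C\}$. After a real linear change of the variable $w$, $B$ is multiplication by $e^{ik}$, and $D(2t)=e^{tX}$ with $Xw=iaw+b\bar w$, $a\in\R$. The invariants $\det X$ and $\tr XB$ give $a^2-|b|^2=1$ and $|a|\sin k=c\sin\theta$. Thus $|b|=s/\sin k$, a semialgebraic function of $\zeta$.

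Call $\zeta$ \emph{resonant} if there is $\kappa>2/\pi$ such that $\sqrt g\,\zeta\in\Sigma$ for all small $\epsilon$, where $g=1-2\kappa|b|\sin\epsilon$. For this $g$, $h=\kappa|b|\epsilon+O(\epsilon^2)$. A word of length $N$ has the form $W=e^{t_NX}B\cdots e^{t_1X}B$ with $|t_j|\le\epsilon$, and
\begin{equation}\label{expand}
B^{-N}Ww=w+ia\Big(\sum_jt_j\Big)w+b\Big(\sum_jt_je^{-2ijk}\Big)\bar w+O_N(\epsilon^2|w|).
\end{equation}

Suppose that $k/\pi$ is irrational. By (\ref{expand}),
\[
\log\|W\|\le\epsilon|b|\max_x\sum_{j=1}^N|\cos(x-2jk)|+O_N(\epsilon^2).
\]
By equidistribution, the maximum is $N(2/\pi+o(1))$. Given $\kappa>2/\pi$, we can thus fix $N$ so that $\max_W\|W\|<e^{hN}$ for all small $\epsilon$. Then $e^{hj}|u_j|\to\infty$ as $j\to+\infty$ for every non-zero solution. So $\zeta$ is not resonant.

Suppose that $k/\pi$ is a reduced fraction with even denominator $N$. Then $B^N=\pm1$, and $e^{-2ijk}$ runs through all $N$-th roots of unity. Take $t_j=\epsilon$ on $N/2$ consecutive roots and $t_j=-\epsilon$ on the others. The first sum in (\ref{expand}) vanishes, and the second has modulus $2\epsilon/\sin(\pi/N)$. So $\log\spr W=2\epsilon|b|/\sin(\pi/N)+O(\epsilon^2)$. Choose
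\[
\frac2\pi<\kappa<\frac2{N\sin(\pi/N)} .
\]
For small $\epsilon$, $\spr W>e^{hN}$. Shrinking the $t_j$ continuously to $0$, we find a word with spectral radius $e^{hN}$. Its other eigenvalue has modulus $e^{-hN}$, so repeating the word gives a bounded solution $\psi$. Hence $\zeta$ is resonant.

The resonant points are thus dense in an arc, and so is their complement. If the set in ii) were semialgebraic, they would form a finite union of points and arcs, by the Tarski--Seidenberg theorem.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{local} and \ref{crit}}

The matrices $A_j^{-1}$ generate the same group as the $A_j$ and have the same exponent, traces and spectral radii. So the proofs apply equally to $G_{-n}$.

\begin{proof}[Proof of Lemma \ref{local}]
By Furstenberg's theorem and continuity, there are $m$ and $U$ with $\E\log|G_m(z)x|\ge1$ for all $z\in U$ and unit $x$. So $\E|G_m(z)x|^{-2s}\le\vartheta<1$ for small $s$. For unit vectors, $d(Gx,Gy)=d(x,y)/(|Gx||Gy|)$, and a) follows by Cauchy--Schwarz. By Jensen's inequality, a) remains true when $s$ is decreased, with another $\vartheta<1$.

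Put $f_n(z,x)=\E\log(|G_{n+1}x|/|G_nx|)$. Then $f_{n+k}(z,x)=\E f_n(z,G_kx)$, so the intervals $[\min_xf_n,\max_xf_n]$ are nested. Their length is at most $Ce^{-cn}$, by a). The Ces\`aro means of $f_n$ tend to $L(z)$, so $|f_n-L|\le Ce^{-cn}$. On the other hand, $f_n$ is Lipschitz in $(z,x)$ with constant $C^{n+1}$. To compare two points at distance $\rho$, use the Lipschitz bound for $n\le c'\log(1/\rho)$, with $c'$ small, and the exponential bound for larger $n$. This shows that $L$, and then $\chi=\sum_{n\ge0}(f_n-L)$, are H\"older continuous. We decrease $s$ accordingly. Since $\E\chi(z,A_1x)=\chi(z,x)-f_0(z,x)+L(z)$, b) follows.

Azuma's inequality gives c). Hoeffding's lemma gives $\E\|G_n(z)\|^\theta\le Ce^{n(\theta L(z)+C\theta^2)}$ for $0<\theta\le1$. For small $\theta$ and $V$, this is at most $Ce^{\theta(L_*+\ve/2)n}$ on $3V$. As $\|G_n\|^\theta$ is subharmonic, $\E\sup_{2V}\|G_n\|^\theta$ obeys a bound of the same form. Cauchy's estimate and summation over $n$ give d).
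\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
We use the notation of Lemma \ref{local}. The increments of $M_n(z,v)$ have the form $\xi(z,\phi_{j+1},G_j(z)v)$, where $\xi$ is continuous, and $s$-H\"older on $U\times P^1$ uniformly in the phase. Let $v_1,v_2$ be the canonical basis of $\C^2$. We show that $M_n(z_*,v_1)$ is often below $-c\sqrt n$, and that moving $z$ costs a small multiple of $\sqrt n$.

\emph{Step 1: fluctuations at $z_*$.} Let $\pi_*$ be a stationary measure on $P^1$. By a),
\[
\frac1n\E M_n(z_*,v_1)^2\to\sigma^2=\int\E\,\xi(z_*,\phi_1,x)^2\,d\pi_*(x).
\]
Suppose $\sigma=0$. Then $\xi$ vanishes on $\Phi\times\supp\pi_*$. The set $\supp\pi_*$ is mapped into itself by all words, so it has at least two points. Hence $\log\|A(\phi,z_*)^n\|=nL_*+O(1)$ for every $\phi\in\Phi$. So the trace $B_{11}e^{i\phi/2}+B_{22}e^{-i\phi/2}$ lies on the ellipse $\{2\cosh(L_*+it):t\in\R\}$, whose foci are $\pm2$. This is a trigonometric polynomial equation with infinitely many solutions, so it holds for all $\phi$. But the trace describes an ellipse with foci $\pm2\sqrt{B_{11}B_{22}}$, or a segment through $0$. We get $B_{11}B_{22}=1$, that is $\beta\gamma=0$, a contradiction.

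Thus $M_n=M_n(z_*,v_1)$ satisfies $\E M_n=0$, $\E M_n^2\ge cn$ and $\E M_n^4\le Cn^2$ for large $n$. H\"older's inequality gives $\E\max(-M_n,0)=\frac12\E|M_n|\ge c'\sqrt n$. By the Paley--Zygmund inequality, there is $c_0>0$ with
\begin{equation}\label{neg}
\P\big(M_n(z_*,v_1)\le-c_0\sqrt n\big)\ge c_0\quad\text{for large }n .
\end{equation}

\emph{Step 2: two spectral parameters.} Let $z,z'\in U$, $\rho=|z-z'|$ and $d_j=d(G_j(z)v,G_j(z')v')$. Write $\E_j$ for the expectation given $\phi_1,\dots,\phi_j$. By a) and the triangle inequality, $\E_jd_{j+m}^s\le\vartheta d_j^s+C\rho^s$. Summing,
\[
(1-\vartheta)\sum_{j<n}d_j^s\le m+Cn\rho^s+\sum_{j<n}\big(d_{j+m}^s-\E_jd_{j+m}^s\big).
\]
Split according to $j$ modulo $m$, the last sum consists of $m$ martingales with bounded increments. So it is $O(\sqrt n)$ in every $L^p(\P)$, $p<\infty$. The squared increments of $M_n(z,v)-M_n(z',v')$ are at most $C(\rho^s+d_j^s)$. Burkholder's inequality gives, for $2\le p<\infty$ and all $v,v'$,
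\begin{equation}\label{two}
\|M_n(z,v)-M_n(z',v')\|_p\le C_p\big(\sqrt n\,\rho^{s/2}+n^{1/4}\big).
\end{equation}

\emph{Step 3: uniformity in $z$.} For $z\in\frac12U$ and large $n$, let $\bar M_n(z,v)$ be the average of $M_n(\cdot,v)$ over the disc of center $z$ and radius $n^{-1/s}$. Since $\log|G_n(\cdot)v|$ is subharmonic and $L$ is $s$-H\"older,
\begin{equation}\label{sub}
\log\|G_n(z)\|-nL(z)\le\max_{i=1,2}\bar M_n(z,v_i)+C .
\end{equation}
The function $\bar M_n$ also satisfies (\ref{two}). As $|M_n|\le Cn$, it is moreover Lipschitz in $z$ with constant $Cn^{1+1/s}$. Use the first bound for $\rho\ge n^{-2-2/s}$ and the second otherwise. With $\kappa=s/(8+8s)$, this gives
\[
\|\bar M_n(z,v)-\bar M_n(z',v)\|_p\le C_p\sqrt n\,|z-z'|^\kappa .
\]
The exponent $\kappa$ does not depend on $p$. Kolmogorov's continuity criterion, with $p>4/\kappa$, bounds the expected $(\kappa/2)$-H\"older seminorm of $\bar M_n(\cdot,v)$ on $\frac12U$ by $C\sqrt n$. Also, (\ref{two}) gives $\|\bar M_n(z_*,v_i)-M_n(z_*,v_1)\|_2=O(n^{1/4})$. By (\ref{sub}), for small $r$,
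\[
\sup_{|z-z_*|\le r}\big(\log\|G_n(z)\|-nL(z)\big)\le M_n(z_*,v_1)+Y_n,\qquad
\E|Y_n|\le C\big(r^{\kappa/2}\sqrt n+n^{1/4}\big).
\]
For $r$ small enough and $n$ large, Markov's inequality gives $\P(Y_n>c_0\sqrt n)\le c_0/2$. Together with (\ref{neg}), this proves the lemma.
\end{proof}

\end{document}
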